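\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Form Factors in Quantum Gravity --\\ a unitary and causal amplitude
for Asymptotic Safety in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Form factors can render gravity-mediated amplitudes finite and scale-free at high energy. We show that this behaviour is compatible with crossing symmetry, maximal analyticity and the non-linear unitarity bound in four spacetime dimensions, where the graviton pole is not integrable. To this end we give a closed-form amplitude for a massless scalar coupled to gravity. It reduces to General Relativity at low energy, has the Newton pole and the Coulomb phase at every energy, and approaches a prescribed scale-free function at fixed angle. We prove $|S_J|\le1$ for all spins and energies, uniformly in the infrared cutoff $\mu$ of Weinberg's soft factor. For $-t\ge\mu^2$ the amplitude grows at most like $|s|^{1/2}$ in the complex $s$-plane. For smaller $|t|$ it has a logarithmic time advance, which we prove to be unavoidable.
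\end{abstract}

\section{Introduction}

Asymptotic Safety asks that gravitational scattering amplitudes become finite and scale-free at high energy \cite{Weinberg79}. Since any amplitude follows from tree diagrams of the quantum effective action, this is a condition on form factors. Whether it can be met together with unitarity and causality is a basic consistency question for the programme.

Draper, Knorr, Ripken and Saueressig \cite{Draper} constructed $\tanh$-shaped form factors which give crossing-symmetric, scale-free amplitudes. Knorr, Ripken and Saueressig \cite{KRS} isolated the mechanism in a scalar toy model. There a field redefinition produces a standard propagator, which indicates that Asymptotic Safety may coexist with causal propagation. The amplitudes themselves leave the question open. They have complex poles on the physical sheet, whose acausal character was discussed by Platania \cite{Platania}. They are also real, and the test applied to them is $|a_J|\le1$ instead of the full condition $|1+2ia_J|\le1$.

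First-principle computations have advanced since then. There is evidence for a graviton propagator without additional poles \cite{propagator}. A bounded graviton-mediated amplitude has been obtained from a momentum-dependent vertex, leaving out the contact term \cite{Chiesa}. On the other hand, Knorr \cite{Knorr} found that a fixed point by itself does not guarantee bounded amplitudes. These works do not establish unitarity of a complete elastic amplitude in all partial waves.

Related constructions exist in the amplitudes literature. Huang and Remmen \cite{HR} found tree-level completions of gravity with positive residues, whose partial-wave expansion requires five or more dimensions. Non-linear unitarity has been imposed numerically in ten dimensions \cite{GPV}. In four dimensions one has to deal with the long-range force. Herbst \cite{Herbst} showed how Coulomb partial waves must be defined, and this has recently been applied to unitarity bounds \cite{Lippstreu,Plestid}. Amplitudes stripped of Weinberg's soft factor \cite{Weinberg65} have been used for unitarisation of individual partial waves \cite{Blas} and for positivity bounds \cite{Bellazzini}.

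The goal of this work is to exhibit one four-dimensional gravitational amplitude which meets all of these requirements together, and to prove that it does. To our knowledge no such amplitude was known, with or without the condition of Asymptotic Safety. Sect.~\ref{s:2} formulates the requirements, and Sect.~\ref{s:3} contains the model and the proof.

\section{Gravitational amplitudes in a nutshell}\label{s:2}

\subsection{The conceptual framework}

We consider one real, massless scalar with quantum effective action
\begin{equation}\label{action}
\Gamma=\int\dd^4x\sqrt{-g}\,\Big[-\frac{R}{16\pi G}+\frac12\phi\Delta\phi+\frac1{4!}f_{\phi^4}\,\phi^4+\cdots\Big].
\end{equation}
The form factor $f_{\phi^4}$ depends on the covariant derivatives of the four fields. The amplitude for $\phi\phi\to\phi\phi$ is
\begin{equation}\label{GR}
\cA=\cA_{\rm GR}+f_{\phi^4}\big|_{\text{on-shell}},\qquad
\cA_{\rm GR}=8\pi G\Big(\frac{su}{t}+\frac{st}{u}+\frac{tu}{s}\Big),\qquad s+t+u=0 .
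\end{equation}
As in \cite{Draper}, a crossing-symmetric amplitude is therefore realised by setting $f_{\phi^4}=\cA-\cA_{\rm GR}$ on-shell. The graviton propagator of \eqref{action} is that of General Relativity. If further form factors are present, one subtracts their exchange diagrams instead of $\cA_{\rm GR}$.

The amplitude is the object to test, since it is insensitive to field redefinitions. For instance, the toy amplitude $\lambda^2s/(1+s\tanh s)$ of \cite{KRS} has poles at $s=iy$ with $y\tan y=1$ in every parametrisation of the field. We ask whether a scale-free amplitude can be
\begin{itemize}
\item[a)] unitary, in the sense that $|S_J(s)|\le1$ for all $J$ and $s$, and
\item[b)] causal, in the sense that it is holomorphic on
\[
\cD=\{(s,t,u)\in\mathbb C^3:\ s+t+u=0,\ \ s,t,u\notin[0,\infty)\}
\]
and grows more slowly than $s^2$ at fixed $t$ \cite{CEMZ,HZ}.
\end{itemize}
In four dimensions both conditions need some care.

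\subsection{Unitarity and causality in the presence of the Newton pole}\label{s:22}

In the physical region we write $x=-t/s\in(0,1)$ and $P_J\equiv P_J(1-2x)$. A bare pole $8\pi Gs/x$ is incompatible with a), because $\int_0^1(P_J-1)\,\dd x/x\sim-2\log J$ is unbounded. The pole has to carry the Coulomb phase \cite{tHooft}. Up to a phase depending on $s$ only,
\begin{equation}\label{forward}
\cA\sim\frac{8\pi Gs^2}{-t}\Big(\frac{-t}{\mu^2}\Big)^{iGs},\qquad t\to0^- ,
\end{equation}
where $\mu$ is an infrared cutoff. The $S$-matrix then has no disconnected part \cite{Herbst,Lippstreu}, and its partial waves for identical particles are
\begin{equation}\label{SJ}
S_J(s)=\frac{i}{16\pi}\lim_{\epsilon\to0^+}\int_0^1\dd x\,[x(1-x)]^\epsilon\,\cA\,P_J,\qquad J\text{ even}.
\end{equation}
The basic integral is
\begin{equation}\label{mellin}
\int_0^1\dd x\,x^{a-1}P_J=\frac{U_J(a)}{a},\qquad U_J(a)=\prod_{k=1}^J\frac{k-a}{k+a},\qquad \Re a>0 .
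\end{equation}
The numbers $U_J(iGs)$ have modulus one and are the Coulomb phases.

The phase in \eqref{forward} also restricts b). Tension between long-range gravity and polynomial boundedness has long been noted \cite{GP}. The following version shows what one can ask for.

\medskip\noindent\textbf{Bound on the time advance.}
\emph{For small $t<0$ let $\Phi_t(s)=stu\,\cA$ be holomorphic for $\Im s>0$, with $|\Phi_t|\le C_t(1+|s|)^Ne^{T(t)\Im s}$. Suppose that its boundary values are bounded by $C(1+|s|)^N$ with $C$ independent of $t$. Suppose also that $\Phi_t(s)|t|^{-iGs}$ has a non-zero limit as $t\to0^-$ for all $s$ in some real interval. Then}
\begin{equation}\label{advance}
T(t)\ge G\log(1/|t|)-\text{const},\qquad t\to0^- .
\end{equation}

To see this, assume that $a_n=G\log(1/|t_n|)-T(t_n)\to+\infty$ along a sequence $t_n\to0^-$. The functions $\varphi_n=\Phi_{t_n}e^{iT(t_n)s}/(s+i)^N$ are bounded and holomorphic in the upper half-plane. Their boundary values are uniformly bounded, so they are uniformly bounded. Hence
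\[
\varphi_ne^{ia_ns}=\Phi_{t_n}|t_n|^{-iGs}/(s+i)^N
\]
is uniformly bounded and tends to zero for $\Im s>0$. Poisson kernels span a dense subspace of $L^1(\mathbb R)$, so the boundary values tend to zero when integrated against any $L^1$ function. By dominated convergence this contradicts the non-zero limit on the interval.

Thus the growth condition in b) can only be required for momentum transfers above an infrared cutoff. Below the cutoff, the best possible behaviour is to saturate \eqref{advance}.

\section{A gravity-scalar model for asymptotically safe amplitudes}\label{s:3}

\subsection{The model and its properties}

Fix a mass $M$ and a number $0<\beta\le1/8$, and put $\gamma=(1-\beta)/2$. All powers and logarithms are taken on the principal branch, and physical values are limits from $\Im s>0$. With $\ell_s=\log(-s/M^2)$, and likewise for $t$ and $u$, define
\begin{equation}
\Sigma=s\ell_s+t\ell_t+u\ell_u,\qquad F=s\,\ell_t\ell_u+t\,\ell_u\ell_s+u\,\ell_s\ell_t .
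\end{equation}
The function $\Sigma$ is Weinberg's soft exponent \cite{Weinberg65}. We borrow $F$ from the finite part of the one-loop amplitude of $\mathcal N=8$ supergravity \cite{NNS}. The high-energy behaviour is controlled by the weighted geometric means
\begin{equation}
y_t=M^{-2}(-t)^\beta(-s)^\gamma(-u)^\gamma
\end{equation}
and their crossed versions $y_s,y_u$. The gravitational term of the model is
\begin{equation}\label{A0}
\cA_0=8\pi G\,e^{GF/\pi}\Big[\frac{su}{t\,(1+y_t)^2}+\frac{st}{u\,(1+y_u)^2}+\frac{tu}{s\,(1+y_s)^2}\Big].
\end{equation}

The scale-free limit $\cA_*$ can be prescribed. We call $\cA_*$ \emph{admissible} if it is crossing symmetric, homogeneous of degree zero, holomorphic on $\cD$, obeys Schwarz reflection, has continuous physical boundary values, and satisfies
\begin{equation}\label{adm}
|\cA_*|\le C_*\Big(\frac{\max(|s|,|t|,|u|)}{\min(|s|,|t|,|u|)}\Big)^{1/2},\qquad
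q\equiv\frac1{16\pi}\int_0^1\dd x\,|\cA_*|<1 .
\end{equation}
Examples are real constants of modulus below $16\pi$, and small real multiples of $\sum_{\rm perms}(-s)^a(-t)^{-a}$ with $0<a\le1/2$. The full amplitude, and its version with infrared cutoff $\mu$, are
\begin{equation}\label{model}
\cA=\cA_0+\cA_*W,\qquad W=\prod_{v=s,t,u}\Big(\frac{\sqrt{-v}}{\Lambda+\sqrt{-v}}\Big)^2,\qquad
\cA_\mu=\exp\Big[-\frac G\pi\,\Sigma\,\log\frac{M^2}{\mu^2}\Big]\cA .
\end{equation}
Thus $\cA=\cA_M$ is the infrared-finite amplitude, stripped of the soft factor at the scale $M$.

\medskip\noindent\textbf{Main result.}
\emph{There is a numerical constant $\beta_0>0$ with the following property. Let $\beta\le\beta_0$ and $GM^2\le\beta^3$, let $\cA_*$ be admissible, and let $\Lambda$ be sufficiently large, depending only on these data. Then for every $0<\mu\le M$:}
\begin{enumerate}
\item[(i)] \emph{$\cA_\mu$ is crossing symmetric, holomorphic on $\cD$, and obeys Schwarz reflection.}
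\item[(ii)] \emph{As $s\to0$, $|\cA|=\cA_{\rm GR}\,[1+O(sM^{-2}\log(M^2/s))]$ uniformly in the angle, and $\cA/\cA_{\rm GR}\to1$ at fixed angle. At every $s>0$, $\cA_\mu$ has the forward limit \eqref{forward}.}
\item[(iii)] \emph{At fixed angle, $\cA\to\cA_*$ as $s\to\infty$.}
\item[(iv)] \emph{At fixed $t<0$ and large complex $s$,}
\begin{equation}\label{regge}
|\cA_\mu|\le C(t,\mu)\,|s|^{1/2}\,\max\big(1,\mu^2/|t|\big)^{G|\Im s|}.
\end{equation}
\item[(v)] \emph{The partial waves \eqref{SJ} of $\cA_\mu$ obey $|S_J(s)|\le1$ for all even $J$ and all $s>0$.}
\end{enumerate}

In the proof we set $M=1$ and abbreviate
\begin{equation}
\alpha=GM^2\le\beta^3,\qquad \eta=Gs=\alpha s,\qquad \nu=\eta/\beta,\qquad \chi=\pi\gamma,\qquad d(y)=(1+y)^{-2}.
\end{equation}
The letters $C,c$ denote positive numerical constants, independent of $s,J,\alpha,\beta$, whose values may change from line to line.

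\subsection{Analytic structure and limits}

On $\cD$ the argument of each $y$ is a weighted mean of three numbers in $(-\pi,\pi)$. Hence $1+y\ne0$, and (i) follows. Since $\Re\sqrt{-v}\ge0$, we also have $|W|\le1$.

In the physical region,
\begin{equation}
y_t=s\,e^{-i\chi}x^\beta(1-x)^\gamma,\qquad y_s=s\,e^{-i\pi\beta}[x(1-x)]^\gamma,\qquad \Sigma=s\,(H-i\pi),
\end{equation}
where $H=-x\log x-(1-x)\log(1-x)$. Moreover,
\begin{equation}\label{R}
e^{GF/\pi}=(sx)^{i\eta}e^{\eta R},\qquad
R=ix\log\frac{1-x}{x}+\frac1\pi\big[\log x\,\log(1-x)-H\log s\big].
\end{equation}
The ratio $\log x\log(1-x)/H$ is bounded on $(0,1)$, so $\eta\Re R\le\alpha s\,(C-\log s)H/\pi$. Therefore
\begin{equation}\label{eR}
|e^{\eta R}|\le C\qquad\text{for all }s>0 .
\end{equation}
The three terms of $\cA_{\rm GR}$ are positive, each $y$ has $\Re y\ge0$ and $|y|\le s$, and $|W|\le(s/\Lambda^2)^3$. Together with \eqref{R} and \eqref{adm} this gives (ii). At fixed angle $\cA_0=O(1/s)$ and $W\to1$, which gives (iii).

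For (iv) put $t=-\tau$ and $s=\tau z$ with $\Im z>0$. Then $\arg(-s)\in(-\pi,0)$ and $\arg(-u)\in(0,\pi)$. Hence each $y$ has $\Re y\ge0$, and $|d(y)|\le1$. One has
\begin{equation}
\Re\Sigma=\pi\Im s+\tau\psi(z),\qquad\psi(z)=\Re\big[z\log z-(z-1)\log(z-1)\big].
\end{equation}
The function $\psi$ is continuous on the closed half-plane and equals $\log|z|+O(1)$ at infinity. So $-C\le\psi\le C+\log(1+|z|)$. In particular the soft factor in \eqref{model} is bounded at fixed $t$, and the term $\cA_*W$ obeys \eqref{regge} by \eqref{adm}.

In the gravitational term the two exponents combine to $GF_\mu/\pi$, where
\begin{equation}
F_\mu=F+\Sigma\log\mu^2=-\tau\log(-z)\log(z-1)-\Sigma\log(\tau/\mu^2).
\end{equation}
The arguments of $-z$ and $z-1$ have opposite signs. Thus
\[
\Re[\log(-z)\log(z-1)]\ge\log|z|\log|z-1|\ge\tfrac12\log^2(1+|z|)-C .
\]
Completing the square gives
\begin{equation}\label{Fbound}
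\big|e^{GF_\mu/\pi}\big|\le\Big(\frac{\mu^2}{\tau}\Big)^{G\Im s}
\exp\Big\{\frac{G\tau}{\pi}\Big[C+C\log^2\frac{\tau}{\mu^2}-\frac14\log^2(1+|z|)\Big]\Big\}.
\end{equation}
The last factor decays faster than any power of $|s|$. This proves (iv), the lower half-plane following by reflection. That factor is also bounded uniformly for $\tau\le\mu^2$. So $\cA_\mu$ satisfies the hypotheses of Sect.~\ref{s:22} with $N=4$ and $T(t)=G\log(\mu^2/|t|)$, and it saturates \eqref{advance}.

\subsection{Partial waves of the leading term}

We turn to (v). For even $J$ the $t$- and $u$-channel terms of \eqref{A0} contribute equally to \eqref{SJ}. Define
\begin{equation}
\cT_J[f]=f(0)\,U_J(i\eta)+i\eta\int_0^1\dd x\,x^{i\eta-1}\big(f(x)-f(0)\big)P_J .
\end{equation}
By \eqref{mellin} and \eqref{R}, the partial waves of $\cA_0$ are
\begin{equation}\label{split}
S_J^{(0)}=s^{i\eta}\big(\cT_J[h]+\cT_J[r]\big),
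\end{equation}
where, with $y_0=s\,e^{-i\chi}x^\beta$ and $p=(1-x)e^{\eta R}$,
\begin{equation}\label{hr}
h=d(y_0),\qquad r=p\,d(y_t)-d(y_0)+\tfrac12x^2p\,d(y_s).
\end{equation}
We first show that $\cT_J[h]$ stays inside the unit disc by a definite margin. The idea is that $h$ varies slowly in $\log x$ when $\beta$ is small, which reduces the partial wave to a function of one variable.

\paragraph{Reduction to one variable.}
For $|\Re z|\le1/2$ write
\begin{equation}
U_J(z+i\eta)=U_J(i\eta)\,x_J^{\,z}\,e^{Q(z)},\qquad \log x_J=-\sum_{k=1}^J\frac{2k}{k^2+\eta^2},
\end{equation}
so that $Q(0)=Q'(0)=0$. We have
\[
|Q''(z)|=\Big|\sum_{k=1}^J\big[(k+i\eta+z)^{-2}-(k-i\eta-z)^{-2}\big]\Big|\le\pi^2 ,
\]
and $\Re Q=0$ on the imaginary axis. Hence $|Q|\le\pi^2|z|^2/2$ and $|\Re Q|\le\pi^2|\Re z||z|$. For $\beta\le1/8$ it follows that
\begin{equation}\label{Q}
\big|e^{Q(\beta w)}-1\big|\le5\beta^2|w|^2e^{|w|/4},\qquad|\Re w|\le\tfrac32 .
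\end{equation}
Put $\rho=s\,x_J^\beta$ and $Y=\rho\,e^{-i\chi}$. Since $e^{-2}(J+1)^{-2}\le x_J\le1$,
\begin{equation}\label{Delta}
\rho\le s,\qquad\min(\rho,1)\ge c\,\Delta_J,\qquad\Delta_J\equiv\min\big(1,\ s\,(J+1)^{-2\beta}\big).
\end{equation}
Insert the Mellin--Barnes representation
\[
d(y)=1+\frac1{2\pi i}\int_{\Re w=1/2}\dd w\,b(w)\,y^w,\qquad b(w)=-\frac{\pi(1+w)}{\sin\pi w},
\]
into $\cT_J[h]$ and use \eqref{mellin}. All integrals converge absolutely, and one finds
\begin{align}
\cT_J[h]&=U_J(i\eta)\,\big[\Theta(Y)+E\big],\label{main}\\
\Theta(y)&=1+i\nu\int_0^1\dd v\,v^{i\nu-1}\big(d(yv)-1\big)=d(y)-\int_0^1\dd v\,v^{i\nu}\,\partial_vd(yv),\label{Theta}\\
E&=\frac1{2\pi i}\int_{\Re w=1/2}\dd w\;b(w)\,Y^w\,\frac{i\nu}{w+i\nu}\,\big(e^{Q(\beta w)}-1\big).
\end{align}

\paragraph{The error $E$.}
On the lines $\Re w=-\frac12$ and $\Re w=\frac32$ we have \eqref{Q} and
\[
|b(w)Y^w|\le C(1+|w|)\,\rho^{\Re w}e^{-\pi|\Im w|/2},\qquad
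\Big|\frac{i\nu}{w+i\nu}\Big|\le C\min(\nu,1)\,(1+|w|).
\]
For $\rho\le1$ move the contour to $\Re w=\frac32$. The residue at $w=1$ and the new line are both bounded by $C\beta^2\min(\nu,1)\rho$. For $\rho\ge1$ move it to $\Re w=-\frac12$. There is no pole at $w=0$, by \eqref{Q}. The residue at $w=-i\nu$ is at most $C\beta^2\nu^2e^{-\nu}$, and the line contributes at most $C\beta^2\min(\nu,1)\rho^{-1/2}$. Thus
\begin{equation}\label{E}
|E|\le C\beta^2\min(\nu,1)\min(\rho,1),
\end{equation}
and $E\to0$ when both $\rho$ and $\nu$ tend to infinity.

\paragraph{The function $\Theta$.}
For $y>0$ the function $d(yv)$ decreases in $v$. The second form in \eqref{Theta} then gives $|\Theta(y)|\le d(y)+(1-d(y))=1$. The two forms together give the differential equation $y\Theta'=i\nu(d-\Theta)$. Along the arc $y=\rho e^{-i\vartheta}$ it reads $\partial_\vartheta\Theta=\nu(d-\Theta)$, with solution
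\begin{equation}\label{convex}
\Theta(Y)=e^{-\nu\chi}\,\Theta(\rho)+\nu\int_0^\chi\dd\vartheta\,e^{-\nu(\chi-\vartheta)}\,d(\rho e^{-i\vartheta}).
\end{equation}
The weights are positive and sum to one, so this is a convex combination of points in the unit disc. This is the origin of unitarity in the model. Quantitatively, for $0\le\vartheta\le\pi/2$,
\[
1-|d(\rho e^{-i\vartheta})|=\frac{2\rho\cos\vartheta+\rho^2}{1+2\rho\cos\vartheta+\rho^2}\ge\tfrac34\cos\vartheta\,\min(\rho,1).
\]
The integral $\nu\int_0^\chi e^{-\nu(\chi-\vartheta)}\cos\vartheta\,\dd\vartheta$ is at least $\nu e^{-\chi}\sin\chi$ for $\nu\le1$. For $\nu>1$ it is at least $(1-e^{-\chi})\cos\chi$, and $\cos\chi=\sin(\pi\beta/2)\ge\beta$. Therefore
\begin{equation}
1-|\Theta(Y)|\ge c\,\omega\min(\rho,1),\qquad
\omega\equiv\begin{cases}\nu,&\nu\le1,\\ \beta,&\nu>1.\end{cases}
\end{equation}
The bound \eqref{E} is at most $C\beta\,\omega\min(\rho,1)$. So for $\beta$ below a numerical constant,
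\begin{equation}\label{gap}
1-|\cT_J[h]|\ge c_0\,\omega\,\Delta_J ,
\end{equation}
with a numerical constant $c_0>0$. Finally, let $s\to\infty$ at fixed $J$. Then $\rho,\nu\to\infty$, and \eqref{convex} gives $|\Theta(Y)|\le e^{-\nu\chi}+(1+\rho^2)^{-1}$. Hence $\cT_J[h]\to0$.

\subsection{Control of the remainder}

Let $\|\cdot\|$ be the norm of $L^2(0,1)$. For absolutely continuous $f$ with $f(0)=0$, and real $\xi$, we claim
\begin{equation}\label{H1}
\Big|\int_0^1\dd x\,x^{i\xi-1}f\,P_J\Big|\le\frac{\sqrt2\,\|f'\|}{|J+1+i\xi|}.
\end{equation}
Indeed, the integral equals $\int_0^1f'\Psi\,\dd v$ with $\Psi(v)=\int_v^1x^{i\xi-1}P_J\,\dd x$. The Mellin transform of $\Psi$ is $U_J(a)/(az)$ with $a=z+i\xi$. On $\Re a=1/2$ the product in \eqref{mellin} telescopes in modulus, giving $|U_J(a)/a|=1/|J+a|$. Plancherel's theorem yields
\[
\|\Psi\|^2=\frac1{2\pi}\int_{\mathbb R}\frac{\dd\sigma}{\big(\frac14+\sigma^2\big)\big((J+\frac12)^2+(\sigma+\xi)^2\big)}
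=\frac{J+1}{(J+\frac12)\big((J+1)^2+\xi^2\big)},
\]
and \eqref{H1} follows from the Cauchy--Schwarz inequality.

\paragraph{Bounds on $r$.}
We have $r(0)=0$. Introduce
\[
\lambda=1+|\log x|+|\log(1-x)|,\qquad
n=1+\eta+\eta\,(1+|\log s|)(1-x)\lambda,\qquad
B=\frac1{1+s^2x^{1/4}(1-x)} .
\]
Eqs.~\eqref{R} and \eqref{eR} give $|p|\le C(1-x)$ and $|p'|\le Cn$. Since $p(0)=1$, also $|p-1|\le Cxn$ for $x\le\frac12$. Let $\tilde d(y)=y\,d'(y)$. For $\Re y\ge0$,
\begin{equation}\label{d}
|d|,\ |\tilde d|,\ |y\tilde d'|\le\frac{8}{1+|y|^2},\qquad\quad|d-1|,\ |\tilde d|,\ |y\tilde d'|\le8|y| .
\end{equation}
Because $2\beta\le\frac14$ and $2\gamma\le1$, the quantities $1/(1+|y_t|^2)$, $1/(1+|y_0|^2)$ and $x/(1+|y_s|^2)$ are all at most $B$. Differentiating \eqref{hr} gives
\begin{equation}\label{rprime}
\begin{split}
r'={}&p'd(y_t)-\frac{\gamma p}{1-x}\,\tilde d(y_t)+\frac\beta x\big[p\,\tilde d(y_t)-\tilde d(y_0)\big]\\
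&+\frac12(x^2p)'d(y_s)+\frac{\gamma\,xp\,(1-2x)}{2(1-x)}\,\tilde d(y_s).
\end{split}
\end{equation}
For $x\le\frac12$ the square bracket is at most $CxnB$. Here we use the bound on $p-1$, and the fact that $y_t=y_0(1-x)^\gamma$ lies on the same ray as $y_0$. For $x\ge\frac12$ the bracket is at most $CB$. Hence $|r'|\le CnB$ on $(0,1)$.

For $s\ge1$ we have $\|B\|\le C/s$ and $(1-x)B\le s^{-2}x^{-1/4}$. For $s\le1$ we have $B\le1$ and $n\le C\lambda$. Thus
\begin{equation}\label{rnorm}
\|r'\|\le C\,(s^{-1}+\alpha)\quad(s\ge1),\qquad\quad\|r'\|\le C\quad(s\le1).
\end{equation}

At low energy we also need that $x^{i\eta}r$ is almost real:
\begin{equation}\label{imr}
\big\|\big(\Im x^{i\eta}r\big)'\big\|\le Cs\qquad(s\le1).
\end{equation}
To prove this, write $x^{i\eta}r=r_1+r_2+(x^{i\eta}-1)r$. Here $r_1$ is obtained from $r$ by replacing $d$ with $d-1$, and $r_2=(1+x^2/2)p-1$.
\begin{itemize}
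\item Eq.~\eqref{rprime} and the second group of bounds in \eqref{d} give $|r_1'|\le Cs\lambda$.
\item We have $\Im r_2=(1+x^2/2)|p|\sin(\eta\Im R)$, and both $|\Im R|$ and $(1-x)|\Im R'|$ are at most $C\lambda$. So $|\Im r_2'|\le C\eta\lambda^2$.
\item From $|r'|\le C\lambda$ and $|r|\le Cx\lambda$, the derivative of the last term is at most $C\eta\lambda^2$.
\end{itemize}
Since $\eta\le s$, these three bounds imply \eqref{imr}.

\paragraph{Comparison with the margin.}
Write $T=\cT_J[h]$ and $\delta=\cT_J[r]$. By \eqref{H1}, $|\delta|\le\sqrt2\,\eta\|r'\|/|J+1+i\eta|$. There are three energy ranges.

If $\nu>1$, then $s>\beta^{-2}$ and $\|r'\|\le C\beta^2$. Also $\eta/|J+1+i\eta|\le\min(1,s/(J+1))\le\Delta_J$. So $|\delta|\le C\beta\,\omega\Delta_J$.

If $\nu\le1$ and $s\ge1$, then $|\delta|\le C\beta\nu/(J+1)\le C\beta\,\omega\Delta_J$ as well.

If $s<1$, then $\omega=\nu\le1$ and $\Delta_J=s(J+1)^{-2\beta}$. Now $|\delta|\le C\eta/(J+1)$. Applying \eqref{H1} with $\xi=0$ to $\Im x^{i\eta}r$ gives the stronger bound $|\Re\delta|\le C\eta s/(J+1)$. Furthermore $|\arg U_J(i\eta)|\le2\eta\sum_{k\le J}1/k$, and $|\Theta(Y)-1|+|E|\le C\nu s$ by \eqref{Theta}, \eqref{E} and \eqref{Delta}. Hence $|\Im T|\le Cs\,(1+\log(J+1))$, and
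\[
|T+\delta|^2-|T|^2\le2|\Re\delta|+2|\Im T||\delta|+|\delta|^2\le C\eta s\,\frac{1+\log(J+1)}{J+1}\le C\beta\,\omega\Delta_J .
\]

In all three ranges $|T+\delta|^2\le|T|^2+C\beta\,\omega\Delta_J$. Together with \eqref{gap} this gives $1-|S_J^{(0)}|^2\ge(c_0-C\beta)\,\omega\Delta_J$. We fix $\beta_0$ such that \eqref{gap} holds and $C\beta_0\le c_0/2$. Since $\omega\ge\alpha\min(s,1)$, we arrive at
\begin{equation}\label{margin}
1-|S_J^{(0)}(s)|\ge c\,\alpha\,\min(s,1)^2\,(J+1)^{-1/4}\qquad\text{for all even $J$ and all $s>0$.}
\end{equation}

We also need the high-energy limit. For $s\ge1$, \eqref{hr} gives $|r|\le Cs^{-2}x^{-1/4}$, and \eqref{rnorm} gives $|r|\le Cx^{1/2}$. The geometric mean with weights $\frac35,\frac25$ is $|r|\le Cs^{-6/5}x^{1/20}$. So $|\delta|\le\eta\int_0^1|r|\,\dd x/x\le Cs^{-1/5}$, and
\begin{equation}\label{black}
\lim_{s\to\infty}S_J^{(0)}(s)=0\qquad\text{at fixed }J.
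\end{equation}

\subsection{The scale-free term and soft gravitons}

Let $S_J^*$ be the contribution of $\cA_*W$ to \eqref{SJ}. In the physical region \eqref{adm} gives $|\cA_*|\le C_*[x(1-x)]^{-1/2}$. Using $|P_J|\le1$ and Bernstein's inequality $|P_J(\cos\theta)|\le(2/(\pi J\sin\theta))^{1/2}$ \cite{Szego}, we obtain
\begin{equation}
|S_J^*|\le q,\qquad|S_J^*|\le C\,C_*\,(J+1)^{-1/2}\min(1,s/\Lambda^2)^3 .
\end{equation}
We now make three choices, in this order.
\begin{enumerate}
\item Choose $J_0$ such that $CC_*(J+1)^{-1/2}\le c\alpha(J+1)^{-1/4}$ for $J>J_0$, with $c$ from \eqref{margin}.
\item By \eqref{black}, choose $s_0\ge1$ such that $|S_J^{(0)}|\le1-q$ for $J\le J_0$ and $s\ge s_0$.
\item Choose $\Lambda$ such that $CC_*(s/\Lambda^2)^3\le c\alpha\min(s,1)^2$ for $s\le s_0$.
\end{enumerate}
The first two choices cover $s\ge s_0$ and the third covers $s\le s_0$. In each case $|S_J^{(0)}|+|S_J^*|\le1$. This proves (v) for $\mu=M$.

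For $\mu<M$ the soft factor is a phase independent of $x$, times $e^{-\kappa H}$ with $\kappa=(\eta/\pi)\log(M^2/\mu^2)>0$. We show that it is a positive definite function on the sphere in the sense of Schoenberg \cite{Schoenberg}, and so only averages the partial waves. With $\zeta=1-2x$,
\[
H=\log2-\sum_{m\ge1}\frac{\zeta^{2m}}{2m(2m-1)},\qquad\text{so}\qquad
e^{-\kappa H}=\sum_{m\ge0}p_m\zeta^{2m},\quad p_m\ge0,\quad\sum_mp_m=1 .
\]
The recursion $(2J+1)\zeta P_J=(J+1)P_{J+1}+JP_{J-1}$ shows that $\zeta^{2m}P_J$ is a convex combination of even Legendre polynomials. Hence all partial waves of $\zeta^{2m}\cA$ lie in the unit disc. The sum over $m$ commutes with \eqref{SJ} by dominated convergence, since $\sum_mp_m(1-\zeta^{2m})\le\kappa H$ and $H|\cA|$ is integrable. So the partial waves of $\cA_\mu$ lie in the unit disc too. This completes the proof of the main result.

We end with a remark on the prescription \eqref{SJ}. The estimates above show that the partial waves of $\cA$ obey $S_J-s^{i\eta}U_J(i\eta)\to0$ as $J\to\infty$. They therefore accumulate at every point of the unit circle, and adding any non-zero multiple of the identity would violate $|S_J|\le1$. As in Coulomb scattering \cite{Herbst}, unitarity itself selects \eqref{SJ}.

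\section{Summary and Conclusions}

The toy model of \cite{KRS} suggested that Lorentzian Asymptotic Safety might be compatible with causality. The amplitude \eqref{model} establishes this compatibility for the elastic scattering of a scalar coupled to four-dimensional gravity, with the graviton pole present in all three channels. It has no complex poles, it obeys the non-linear unitarity bound for all spins and energies, and it grows at most like $|s|^{1/2}$ for all momentum transfers above the infrared cutoff. The cutoff can be taken arbitrarily small without changing any other parameter. The time advance that remains below the cutoff has the smallest growth that the Coulomb phase allows.

Two conclusions follow. Firstly, the towers of imaginary poles used in \cite{Draper,KRS} are not needed for scale-free amplitudes. Branch cuts suffice, provided that the form factor depends jointly on all Mandelstam variables. Secondly, the conditions (i), (ii), (iv) and (v) exclude no admissible scale-free limit, including limits with partial waves of order one. Within this class, the limit has to be determined by the fixed point.

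The model has clear limitations. It is not derived from a renormalisation group flow, and we have not evaluated $\beta_0$. Scale-freeness refers to the amplitude stripped at the scale $M$; for $\mu<M$ the exclusive amplitude carries Weinberg's usual suppression. Unitarity is established as an inequality for one process, and the inelastic amplitudes that would saturate it are not constructed. The model reproduces the tree amplitude, the soft factor and the Coulomb phase, but not the full one-loop amplitude of General Relativity. Its low-energy absorptive part is of order $Gs^2/M^2$, which exceeds the one-loop value, and its corrections to \eqref{forward} fall off only like $|t|^\beta$. Matching the one-loop amplitude and including external gravitons are the natural next steps.

\end{document}
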